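# A short proof of super-resolution on the sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Bendory, Dekel and Feuer says that a semidefinite program, followed by root finding and least squares, recovers a signed sum of Dirac masses on $\mathbb S^2$ from its spherical harmonic coefficients of degree at most $N$. The hypothesis is that the atoms are $\nu/N$-separated, or that they are positive and at most $N$ in number. We give a short, self-contained proof with $\nu=16\sqrt3<28$. The dual certificate comes from one Rayleigh quotient and the identity $(1-s)^2+s(2-s)=1$. It carries its own sum-of-squares representation, so the semidefinite program is exact at its stated size.

## 1. The theorem

Let $V_n$ be the space of complex polynomials of degree at most $n$, restricted to $\mathbb S^2\subset\mathbb R^3$. It is the span of the spherical harmonics of degree at most $n$. Let

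$$f=\sum_{m=1}^M c_m\delta_{\xi_m},\qquad c_m\neq0,\qquad \Xi=\{\xi_1,\dots,\xi_M\},\qquad \Delta=\min_{j\ne m}\arccos(\xi_j\cdot\xi_m).$$

Fix $N\ge1$ and any basis $(Y_i)$ of $V_N$. The data are $y_i=\int\overline{Y_i}\,df$. For $q=\sum_i\alpha_iY_i$, the data determine

$$J(q):=\operatorname{Re}\langle y,\alpha\rangle=\operatorname{Re}\sum_m c_m\overline{q(\xi_m)}.$$

The substitution $x=(\sin\theta\cos\phi,\sin\theta\sin\phi,\cos\theta)$ turns each $p\in V_N$ into a trigonometric polynomial. We write it as $v^*\hat p$, where $v=(e^{-\mathrm i(j\phi+k\theta)})_{|j|,|k|\le N}$ and $\hat p\in\mathbb C^{(2N+1)^2}$ is the coefficient vector.

**Algorithm** ([1, Algorithm 1] with $\varepsilon=0$).

1. Maximize $J(q)$ over $q\in V_N$ and Hermitian matrices $Q$, subject to
$$X:=\begin{pmatrix}Q&\hat q\\ \hat q^*&1\end{pmatrix}\succeq0,\qquad v^*Qv\equiv1.\tag{SDP}$$
2. Let $\hat\Xi$ be the set where $q=\pm1$. (For complex weights, take the set where $|q|=1$.)
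3. Solve $\sum_{\xi\in\hat\Xi}\hat c_\xi\overline{Y_i(\xi)}=y_i$ by least squares, and return $\sum\hat c_\xi\delta_\xi$.

In [1], the identity $v^*Qv\equiv1$ is written one Fourier coefficient at a time, as $\operatorname{tr}(\Theta_{k,\ell}Q)=\delta_{k,\ell}$.

**Theorem.** *Let the weights be real or complex. Assume one of the following:*

- **(a)** *$M\ge2$ and $\Delta\ge16\sqrt3/N$;*
- **(b)** *$M\le N$ and all $c_m$ have the same phase.*

*Then:*

1. *For every optimal solution of (SDP), $\Xi\subseteq\hat\Xi$. The algorithm returns $f$ whenever Step 3 has a unique solution.*
2. *For every solution in the relative interior of the optimal set, $\hat\Xi=\Xi$, Step 3 has a unique solution, and the algorithm returns $f$.*
3. *The measure $f$ is the unique measure of least total variation with data $y$.*

Case (b) covers a single atom and the non-negative signals of [1]. Parts 1 and 2 therefore give both assertions of the main theorem [1, Theorem II.2].

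The optimizer of (SDP) need not be unique. The proof in [1] deals with this by assuming an interior-point solver, and part 2 is the precise form of that assumption. Section 3 shows that the central path leads to the relative interior, and that some such convention is necessary.

### Previous proofs

The difficulty is to construct a *dual certificate*: a polynomial $q\in V_N$ with prescribed signs on $\Xi$ and $|q|<1$ elsewhere.

The paper [1] imports its certificate from [2], which adapts the method of Candès and Fernandez-Granda [3] and leaves $\nu$ unspecified. That proof estimates a localized kernel and its derivatives up to order three, and sums the estimates over rings of points. It then inverts a $3M\times3M$ Hermite interpolation system and treats points near and far from $\Xi$ separately. Filbir, Schröder and Veselovska [4] carry out the same scheme with the Jackson kernel and explicit constants. These are the only proofs I know for signed measures on the sphere.

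Kunis, Möller and von der Ohe [5] give a short sum-of-squares certificate for separated *positive* measures. It rests on a quoted interpolation theorem and a Gröbner basis argument, and it does not interpolate signs.

There is also a second difficulty. To pass from $|q|\le1$ to feasibility in (SDP), the paper [1] invokes a bivariate bounded real lemma at fixed degree. In two variables, however, a sum-of-squares representation may require a higher degree. So (SDP) is a priori only a relaxation, as noted in [5, 6].

### What is new

The new ingredient is the certificate (4) below. It needs no kernel decay estimates, point counting, derivative interpolation or near/far analysis. The same formula proves that (SDP) is exact at its stated size, for which I know no earlier complete proof in the signed case.

The proof also covers complex weights and, for part 3, higher-dimensional spheres. Both extensions were proposed in [1]. Section 2 contains the whole proof of the theorem, and Sections 3 and 4 are supplements.

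## 2. Proof

Write $\|\cdot\|$ for the norm of $L^2(\mathbb S^2)$ and $P_n$ for the orthogonal projection onto $V_n$. We use two textbook facts about spherical harmonics [10].

- **Spectrum.** Harmonics of degree $j$ are eigenfunctions of the Laplacian with eigenvalue $-j(j+1)$. Hence every Lipschitz function $F$ satisfies
$$(n+1)(n+2)\,\|F-P_nF\|^2\le\|\nabla F\|^2.\tag{1}$$
- **Funk–Hecke formula.** If $\gamma$ is continuous on $[-1,1]$ and $Y$ is a harmonic of degree $j$, then $x\mapsto\int\gamma(x\cdot z)Y(z)\,dz$ is a constant multiple of $Y$.

Let $\Sigma_n$ be the cone of sums of squares of real polynomials in $V_n$. Clearly $\Sigma_j\Sigma_k\subseteq\Sigma_{j+k}$. Put

$$a_m(x)=\frac{1-x\cdot\xi_m}2=\frac{|x-\xi_m|^2}4,\qquad b_m(x)=\frac{1+x\cdot\xi_m}2=\frac{|x+\xi_m|^2}4 .$$

Both lie in $V_1\cap\Sigma_1$. Their sum is $1$, and $a_m$ vanishes only at $\xi_m$.

### Small Lagrange polynomials

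**Lemma 1.** *Assume (a), and let $n=\lfloor(N-2)/4\rfloor$. There are real $\ell_1,\dots,\ell_M\in V_n$ with*

$$\ell_m(\xi_j)=\delta_{mj},\qquad 2-\sum_m\ell_m^2\in\Sigma_n .$$

The proof uses bumps with disjoint supports. This is Ingham's method [7]; compare [8] in Euclidean space and [9] on the sphere. The constancy of $\|\Phi(x)\|$ is used as in [5].

*Proof.* Since $\Delta\le\pi$, we have $N\ge9$. Put $r=\Delta/2$ and $t=1-\cos r$. For $x\in\mathbb S^2$ let

$$g_x(z)=C\max(x\cdot z-\cos r,\,0),$$

with $C$ chosen so that $\|g_x\|=1$. The variable $\tau=x\cdot z$ is uniformly distributed on $[-1,1]$, and $|\nabla\tau|^2=1-\tau^2$. Hence

$$\|\nabla g_x\|^2=\frac{\int_{1-t}^1(1-\tau^2)\,d\tau}{\int_{1-t}^1(\tau-1+t)^2\,d\tau}=\frac3t-1\le\frac6{r^2}\le\frac{N^2}{32}.\tag{2}$$

The first inequality holds because $t\ge r^2/2-r^4/24\ge 3r^2/(6+r^2)$ when $r^2\le6$. The second is hypothesis (a).

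For $w\in\mathbb R^M$ let $F=\sum_m w_mg_{\xi_m}$. The summands live on disjoint open caps, so $\|F\|^2=|w|^2$ and $\|\nabla F\|^2\le N^2|w|^2/32$. Also

$$(n+1)(n+2)\ge\frac{(N-1)(N+3)}{16}\ge\frac{N^2}{16}.$$

Thus (1) gives $\|F-P_nF\|^2\le|w|^2/2$. Writing $\Phi(x)=P_ng_x$, we conclude that

$$\Big\|\sum_m w_m\Phi(\xi_m)\Big\|^2=\|P_nF\|^2\ge\tfrac12|w|^2.\tag{3}$$

Regard $\Phi(x)$ as a vector of coordinates in a real orthonormal basis of spherical harmonics. By Funk–Hecke, each coordinate is a real polynomial in $x$ of degree at most $n$. By rotation invariance, $\|\Phi(x)\|^2$ is a constant $\kappa\le1$.

By (3), the map $w\mapsto\sum w_m\Phi(\xi_m)$ has a left inverse $B$ with $B^{\mathsf T}B\preceq2I$: project orthogonally onto its range, then invert. Define

$$(\ell_1(x),\dots,\ell_M(x))^{\mathsf T}=B\Phi(x).$$

Then $\ell_m(\xi_j)=\delta_{mj}$, and

$$2-\sum_m\ell_m^2=2(1-\kappa)+\big\|(2I-B^{\mathsf T}B)^{1/2}\Phi\big\|^2\in\Sigma_n.\qquad\blacksquare$$

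### The certificate

**Lemma 2.** *Assume (a) or (b), and let $u_m=c_m/|c_m|$. There is $q_*\in V_N$, real if the weights are real, such that*

$$q_*(\xi_m)=u_m,\qquad |q_*|<1\ \text{ off }\Xi,\qquad 1-|q_*|^2\in\Sigma_N.$$

*Moreover, a measure supported on $\Xi$ is determined by its data.*

*Proof in case (a).* Take the $\ell_m$ of Lemma 1. Integrating against them recovers the weights of any measure on $\Xi$, which proves the last assertion. Put $s=\sum_m\ell_m^2$ and

$$\boxed{\;q_*=(2-s)\sum_{m=1}^M u_m\,\ell_m^2\,b_m\;}\tag{4}$$

Then $q_*\in V_{4n+1}\subseteq V_N$. Since $s=1$ on $\Xi$, we have $q_*(\xi_m)=u_m$. Since $0\le s\le2$,

$$|q_*|\le s(2-s)\max_m b_m\le\max_m b_m,\tag{5}$$

and the right side is less than $1$ off $\Xi$.

For the sum of squares, put

$$p_0=(1-s)^2+(2-s)\sum_m\ell_m^2a_m,\qquad p_m=(2-s)\,\ell_m^2\,b_m\quad(1\le m\le M).$$

These all lie in $\Sigma_{2n+1}$, and their sum is $(1-s)^2+s(2-s)=1$. With $u_0=0$ we have $q_*=\sum_{j=0}^Mu_jp_j$. Therefore

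$$1-|q_*|^2=\sum_{j,k=0}^M\big(1-\operatorname{Re}(u_j\overline{u_k})\big)\,p_jp_k\in\Sigma_{4n+2}\subseteq\Sigma_N .$$

*Proof in case (b).* We use the standard product certificate for positive measures; compare [2, §5]. Let $A=\prod_m a_m\in V_M\cap\Sigma_M$ and $q_*=u_1(1-A)$. We have $A=0$ on $\Xi$ and $0<A\le1$ elsewhere, which gives the first two properties.

Next,

$$a_m=a_m^2+\tfrac14\,|x-(x\cdot\xi_m)\xi_m|^2,$$

and both terms lie in $\Sigma_1$. Multiplying these $M$ identities shows that $A-A^2\in\Sigma_M$. Hence

$$1-|q_*|^2=A+(A-A^2)\in\Sigma_M\subseteq\Sigma_N.$$

Finally, $\prod_{j\ne m}a_j\in V_N$ vanishes at every point of $\Xi$ except $\xi_m$. So the data determine each weight. $\blacksquare$

### Proof of the theorem

If $(q,Q)$ is feasible, then $Q\succeq\hat q\hat q^*$ by the Schur complement, so $|q|^2\le v^*Qv=1$. Hence $J(q)\le\sum|c_m|$, with equality exactly when $q(\xi_m)=u_m$ for all $m$.

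By Lemma 2, $1-|q_*|^2=\sum_j h_j^2$ with real $h_j\in V_N$. The matrix

$$Q_*=\hat q_*\hat q_*^{\,*}+\sum_j\hat h_j\hat h_j^*$$

makes $(q_*,Q_*)$ feasible, and $J(q_*)=\sum|c_m|$. So this pair is optimal.

*Part 1.* Every optimal $q$ now satisfies $q(\xi_m)=u_m$, so $\Xi\subseteq\hat\Xi$. Thus $f$ solves the system in Step 3 with zero residual.

*Part 2.* If $(q,Q)$ is in the relative interior of the optimal set, the segment from $(q_*,Q_*)$ to $(q,Q)$ extends a little further within that set. So $q=\lambda q_*+(1-\lambda)q'$ with $0<\lambda<1$ and $|q'|\le1$. Hence $|q|<1$ off $\Xi$, and $\hat\Xi=\Xi$. By the last assertion of Lemma 2, Step 3 has the unique solution $f$.

*Part 3.* Let $\mu$ be a measure with data $y$ and $\|\mu\|_{TV}\le\|f\|_{TV}$. Then

$$\|\mu\|_{TV}\le\sum_m|c_m|=\operatorname{Re}\int\overline{q_*}\,d\mu\le\int|q_*|\,d|\mu|.$$

Since $|q_*|<1$ off $\Xi$, the measure $\mu$ is supported on $\Xi$. Therefore $\mu=f$. $\blacksquare$

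## 3. The choice of optimizer

**Some convention is necessary.** Take $N\ge2$, $f=\delta_{(1,0,0)}$ and $q=1-x_3^2$. Then $1-q^2=x_3^2(1+x_1^2+x_2^2)\in\Sigma_2$, so $q$ is optimal. But $\hat\Xi$ is the whole equator, and Step 3 is underdetermined. Excluding constant $q$, the only exception mentioned in [1], is therefore not enough.

**The central path leads to the relative interior.** This is a standard fact of semidefinite programming, and we include its proof. Let $D$ be the order of $X$, and regard $J$ as a linear function of $X$. The feasible set is compact because $\operatorname{tr}X=2$. It contains a positive definite point, given by $q=0$ and $Q=I/(D-1)$.

The central path consists of the maximizers $X_\beta$ of $J(X)+\beta\log\det X$ for $\beta>0$. Fix $X'$ in the relative interior of the optimal set. Differentiating at $X_\beta$ in the direction $X'-X_\beta$ gives

$$0\le J(X')-J(X_\beta)=\beta\big(D-\operatorname{tr}(X_\beta^{-1}X')\big)\le\beta D.$$

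In particular $\operatorname{tr}(X_\beta^{-1}X')\le D$, so $X'\preceq DX_\beta$. Any limit point $X_0$ as $\beta\to0$ is therefore optimal and satisfies $X'\preceq DX_0$. It follows that $X''=(DX_0-X')/(D-1)$ is feasible and optimal. So $X_0=\frac1DX'+(1-\frac1D)X''$ lies in the relative interior.

**Arbitrary optimizers.** The convention can be dropped if Step 3 is given the sign constraints $\hat c_\xi\,\overline{q(\xi)}\ge0$. The measure $f$ satisfies them. Any exact solution that satisfies them has total variation $J(q)=\|f\|_{TV}$, and so equals $f$ by part 3.

## 4. Two by-products

### Higher dimensions

**Corollary 3.** *On $\mathbb S^d$ with $d\ge2$, Lemmas 1 and 2 and part 3 of the theorem hold with $16\sqrt3$ replaced by $8\sqrt{d(d+4)}$.*

*Proof.* Inequality (1) remains true, since $j(j+d-1)\ge j(j+1)$. Only the bound (2) needs checking.

Let $g=\max(\tau-\cos r,0)$. The Laplacian of $\tau$ is $-d\,\tau$, so

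$$\|\nabla g\|^2=\int\nabla g\cdot\nabla\tau=d\int g\tau=d\int g^2+d(1-t)\int g.$$

The ratio $\int g^2/\int g$ is the mean of $\sigma\in[0,t]$ under a density proportional to

$$\sigma\,(t-\sigma)^{d/2-1}(2-t+\sigma)^{d/2-1}.$$

The last factor is non-decreasing, so dropping it cannot increase the mean. What remains is a beta density with mean $4t/(d+4)$. Using $1/t\le2/r^2+1/3$ as in (2), we get

$$\frac{\|\nabla g\|^2}{\|g\|^2}\le d+\frac{d(d+4)}4\Big(\frac2{r^2}-\frac23\Big)\le\frac{d(d+4)}{2r^2}\le\frac{N^2}{32}.\qquad\blacksquare$$

### Noise

Formula (4) also gives the second result of [1], its Theorem II.3.

**Corollary 4.** *Let $\Gamma\subset\mathbb S^2$ be a $1/L$-separated grid with $L\ge N$. Suppose that $\Xi\subseteq\Gamma$ is $28/N$-separated, that the basis $(Y_i)$ is orthonormal, and that the data have error at most $\varepsilon$ in Euclidean norm. Let $\tilde f$ have least total variation among the measures on $\Gamma$ that fit the data to within $\varepsilon$. Then*

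$$\|\tilde f-f\|_{TV}\le C_0\,(L/N)^2\,\varepsilon$$

*with an absolute constant $C_0$.*

*Proof.* Suppose $M\ge2$. Since $0.99\cdot28>16\sqrt3$, Lemma 1 applies with $\lceil0.99N\rceil$ in place of $N$. The resulting $n$ satisfies $k:=N-4n\ge N/100$. With $\vartheta=\arccos(x\cdot\xi_m)$, put

$$\tilde b_m(x)=\frac1k\sum_{j=1}^k\cos^2\frac{j\vartheta}2\in V_k .$$

Then $\tilde b_m\ge0$, $\tilde b_m(\xi_m)=1$, and

$$1-\tilde b_m\ge\tfrac14\min(1,k\vartheta/\pi)^2.$$

For $\vartheta\le\pi/k$ this follows from $\sin(j\vartheta/2)\ge j\vartheta/\pi$. For $\vartheta\ge\pi/k$ it follows from $\sum_{j=1}^k\cos j\vartheta\le1/(2\sin(\vartheta/2))\le k/2$.

Let $h=\tilde f-f$. Define $q\in V_N$ by (4), with $\tilde b_m$ in place of $b_m$ and with $u_m$ the phase of $h(\{\xi_m\})$, chosen arbitrarily if this mass is zero. If $M=1$, take instead $k=N$ and $q=u_1\tilde b_1$. As in (5), $|q|\le\max_m\tilde b_m$. So $|q|\le1$ everywhere, and $|q|\le1-\rho$ on $\Gamma\setminus\Xi$, where $\rho=(N/(200\pi L))^2$.

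Put $H=|h|(\Xi)$ and $H'=|h|(\Gamma\setminus\Xi)$. Minimality gives $\|f\|_{TV}\ge\|f+h\|_{TV}\ge\|f\|_{TV}-H+H'$, so $H'\le H$. The data of $h$ have norm at most $2\varepsilon$, so

$$\rho H\le H-(1-\rho)H'\le\Big|\int\bar q\,dh\Big|\le2\varepsilon\|q\|\le4\sqrt\pi\,\varepsilon .$$

Hence $\|h\|_{TV}\le2H\le8\sqrt\pi\,\varepsilon/\rho$. $\blacksquare$
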